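# Learning the Optimal Multi-Sourcing Policy from Censored Sales

Claude

*Autonomous unpublished manuscript*

**Abstract.** A firm buys from several suppliers with different prices and lead times, all at most $L$. Unmet demand is lost and unobserved, and the demand law is unknown. Existing learning guarantees for dual sourcing compare the learner with two-parameter heuristics. We prove regret $\tilde O(L+\sqrt T)$ against the unrestricted optimal policy, for any number of suppliers and uniformly over all demand laws on a bounded interval. This is the minimax rate up to logarithmic factors. The algorithm extends to state-dependent policies an idea of Chen, Jiang, Zhang and Zhou: run only the largest surviving candidate, because its censored data reveal the outcomes of the smaller ones.

## 1. Problem and results

Supplier $i$ has unit cost $c_i\ge0$ and lead time $L_i\in\{0,\dots,L\}$, where $L\ge1$. The system starts empty. In period $t$ the firm orders $q_{i,t}\ge0$ from each supplier. Arrivals, available stock and leftover stock are
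$$a_t=\sum_i q_{i,t-L_i},\qquad y_t=z_t+a_t,\qquad z_{t+1}=(y_t-D_t)^+ .$$
The demands $D_t$ are i.i.d. with an unknown law $F$ on $[0,1]$. The firm observes only the sales $\min(y_t,D_t)$. For known $h,b>0$, the total cost is
$$\sum_{t\le T}\Big[\sum_i c_iq_{i,t}+hz_{t+1}+b(D_t-y_t)^+\Big].$$
Let OPT be the least expected cost of any nonanticipating policy that knows $F$ and sees all past demands. *Regret* is expected cost minus OPT.

**Theorem 1.** For every $T\ge2$ and every set of suppliers, there is an algorithm whose regret, for every $F$, is at most
$$Ch\,\big(L\log^2T+\sqrt T\log^8T\big),$$
where $C$ depends only on $b/h$.

**Theorem 2.** Suppose all $c_i<b$ and $L\le T/4$. Let $L_0$ be the shortest lead time. For large $T$, every algorithm has regret at least $c\,(L_0+\sqrt T/\log^2T)$ for some $F$. Here $c>0$ depends only on the cost parameters.

So the minimax regret over systems with lead times at most $L\le T/4$ is $\tilde\Theta(L+\sqrt T)$. The bounds also match for each individual system when $T\ge L^2$ or $L_0=\Omega(L)$.

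### Previous results

With two suppliers, the optimal policy generally depends on the whole pipeline of outstanding orders [12]. The best previous learning guarantees use restricted benchmarks.

| Work | System | Benchmark | Regret |
|---|---|---|---|
| Chen, Shi [4] | two suppliers | tailored base-surge | $\tilde O(\sqrt T)$ for a fixed instance |
| Tang, Chen, Shi [10] | two suppliers, backlogging | dual-index | $\tilde O(\sqrt T)$ for a fixed instance |
| Zhang et al. [14] | two suppliers, lost sales | dual-index | $\tilde O(\sqrt T)$ times a bias-span bound |
| Agrawal, Jia [1], improving [13]; Lyu, Zhang, Xin [9] | one supplier | base-stock; capped base-stock | $\tilde O(L\sqrt T)$ |
| Chen, Jiang, Zhang, Zhou [3] | one supplier, random supply | constant order | $\tilde O(L+\sqrt T)$ |

The bound in [3] extends to the optimal policy when $L=\Omega(\log T)$, with constants that depend on the demand law. Two other works compete with the optimal policy in episodic models. Wan et al. [11] assume finitely supported demand, and their bound grows with the effective dimension of the support. Han et al. [6] assume one supplier and zero lead time.

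To my knowledge, Theorem 1 is the first $\sqrt T$ regret bound against the optimal dual-sourcing policy for general censored demand. It is also new for one supplier. There it replaces $L\sqrt T$ against a heuristic by $L+\sqrt T$ against the optimum, for every $L$. For bounded demand it also removes the depletion-time parameter of [1], which those authors conjectured might be unavoidable.

Theorem 1 also covers the steady-state benchmarks used in those papers. Take a policy in steady state with cost $g_0\le b$ per period. Its stock plus outstanding orders has mean at most $g_0/h+L$. Copying its orders from the empty state gives $\mathrm{OPT}\le Tg_0+b(b/h+L)$.

The result is statistical. The algorithm solves $(L+1)$-dimensional dynamic programs, and I do not claim that it is efficient. Random supply is not treated, and the logarithmic exponents are not optimized.

### Method

The candidates in [3] are constant orders, so they are totally ordered. Running the largest survivor lets one simulate all the others. Hence there are few switches, each costing about $L$.

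General policies are not ordered, but stock levels are: a period with $y_t>x$ reveals $\mathbf 1\{D_t\le x'\}$ for all $x'\le x$. For each dyadic frequency, we therefore find the largest level that a near-optimal policy exceeds that often, and run one such policy. We find it by adding a bonus for high stock to a pessimistic planning problem. This takes $O(\log^2T)$ runs in total.

The main difficulty is that an extra unit of stock can cost order $L$, so the usual perturbation bound gives $L\sqrt T$. Section 4 removes this factor. It draws on marginal cost accounting [8], and Section 6 uses a total-variance argument in the spirit of [2]. Stochastically biased estimates like ours appear in [5, 6].

## 2. Conventions

Rescale costs so that $h=1$. Put
$$\iota=\log T,\qquad \varepsilon_*=T^{-1/2},\qquad \delta=T^{-2}.$$
In Sections 2–7, $C$ and $\lesssim$ hide constants that depend only on $b$. Never ordering has regret at most $bT$, so we may assume that $T$ is large and $L\le T/2$.

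Cancelling an order loses at most that many sales and adds no stock. We may thus discard suppliers with $c_i\ge b$, and order nothing if none remain. We may also keep only the cheapest supplier for each lead time, and cap each order at $T$.

Let $r_i=b-c_i\in(0,b]$ and $r=\max_i r_i$. If $X$ is the quantity ordered but unsold at the end, then
$$\text{cost}=b\sum_{t\le T}D_t-\Big[\sum_{i,t}r_iq_{i,t}-\sum_{t\le T+1}z_t\Big]+bX. \tag{1}$$

**Rounding.** Let $\tilde D=\max(\delta,\delta\lceil D/\delta\rceil)$. A virtual system with demands $\tilde D_t$ and the same orders never has more stock than the real one. As in [3, Lemma 1], it can be simulated: either $D_t$ is observed, or both systems sell out.

The two stocks differ by at most $T\delta$, so the total costs differ by $O(1)$. The same holds for the two values of OPT, since randomization does not help the benchmark. We may therefore assume that $F$ is supported on $\{\delta,2\delta,\dots,1\}$.

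A *model* is a law on this set, identified with its distribution function. Write $G\preceq G'$ if $G(x)\ge G'(x)$ for all $x$.

We imagine demands continuing after period $T$. Everything ordered in $T$ periods is then sold within $T^6$ periods. An event is *negligible* if its probability is $O(T^{-20})$. The quantities we bound on such events are all $O(T^{12})$, so these events contribute $o(1)$.

A *stockout* in period $t$ means $z_{t+1}=0$. Define
$$\tau_t=\min\{k\ge0:z_{t+k+1}=0\}.$$
The symbol $\mathbb E_t$ denotes expectation given the demands before period $t$. The *position* is the stock plus all outstanding orders.

Let $\theta_G(x)$ be the expected number of $G$-demands needed for their sum to reach $x$. It is nondecreasing, subadditive and at least $x$. If $k$ demands reach $x$ with probability at least $1/2$, then $\theta_G(x)\le2k$. Conversely, $\lceil2\theta_G(x)\rceil$ demands reach $x$ with probability at least $1/2$.

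## 3. Planning with a bonus

A *bonus* is a nondecreasing, $\frac12$-Lipschitz function $\beta:[0,\infty)\to[0,1]$ with $\beta(0)=0$. The *payoff* is
$$\sum_{t\ge1}\Big[\sum_i r_iq_{i,t}-z_t+\beta(y_t)\Big].$$
*Profit* means payoff with $\beta=0$.

Fix a model $G$ and a bonus $\beta$. Let $V_j(z,p)$ be the optimal expected payoff from stock $z$ and pipeline $p$, when orders are allowed only in the next $j\le T$ periods. Orders may depend on all past demands.

The scenario tree is finite and the orders lie in a compact set. Dynamic programming therefore gives a state-feedback policy that is optimal from every state. We call it *the optimal policy*.

The function $V_j$ is Lipschitz in $z$. It is also nonincreasing in $z$: keep the orders fixed and use that $\beta(z+a)-z$ is nonincreasing in $z$. Write
$$P_j=V_j(0,0),\qquad \rho(G,\beta)=P_T/T,\qquad \rho(G)=\rho(G,0).$$

Let $B=\lceil2b+1\rceil$. Let $\bar a\le2B$ be the largest number that the sum of $2B$ demands from $G$ reaches with probability at least $1/2$.

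**Lemma 1.** If the optimal policy places a positive order in period $t$ that arrives in period $s$, then $\mathbb E_t\tau_s\le B$ under $G$. Starting from the empty state, along every demand sequence,
$$a_s\le\bar a\quad\text{and}\quad \theta_G(\text{position})\le CL\quad\text{at all times.} \tag{2}$$

*Proof.* Reduce that order by a small $\eta$, leaving all other orders unchanged as functions of the demands. This saves $\eta\tau_s$ in holding cost. It loses at most $\eta b$ in margin and $\eta(\tau_s+1)/2$ in bonus. Optimality gives $\mathbb E_t\tau_s\le2b+1$.

So with conditional probability at least $1/2$ there is a stockout in $[s,s+2B-1]$. Such a stockout requires those $2B$ demands to cover everything scheduled for period $s$. Applying this to the last order placed for period $s$ gives $a_s\le\bar a$.

The stockout also requires the demands in $[t,s+2B-1]$ to cover $z_t$. Thus $\theta_G(z_t)\le2(L+2B)$ whenever an order is placed. The position is then at most $z_t+(L+1)\bar a$, and $\theta_G(\bar a)\le4B$. Subadditivity gives (2), because the position grows only when an order is placed. These deductions use only the current state and action, so they hold whichever demands led there. ∎

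A *run* of $(G,\beta)$ starts empty and follows the optimal $T$-period policy up to a stopping time $H\le T$. It then orders nothing and waits until the system is empty.

**Lemma 2.** Suppose the actual demand law is a model $G'\succeq G$. Then the waiting time of a run has mean at most $CL$, and the run's profit $Y$ satisfies
$$\mathbb E\Big[Y+\sum_{t\le H}\beta(y_t)\Big]\ge\rho(G,\beta)\,\mathbb EH-CL .$$
Moreover, $\rho(G)\le\rho(G')$.

*Proof.* The waiting bound follows from (2) and $\theta_{G'}\le\theta_G$.

For a state $s$, let $h_G(s)$ be the expected total holding cost if nothing more is ordered. If $s$ satisfies (2), then
$$V_j(s)\le P_j-h_G(s)+CL. \tag{3}$$
To see this, consider two auxiliary systems with the same demands. System 0 receives only the new orders, and system 1 receives only the stock and pipeline of $s$. The map $y\mapsto(y-D)^+$ is superadditive, so $z_t\ge z_t^0+z_t^1$. Hence
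$$\beta(y_t)-z_t\le\beta(y_t^0)-z_t^0-z_t^1+\mathbf 1\{y_t^1>0\}.$$
Summing and using (2) proves (3).

Now follow the optimal $j$-period policy under $G'$. Since $V$ is nonincreasing in $z$, accumulated payoff plus value-to-go is a submartingale. Optional stopping at $H\le j$, together with (3) and $h_{G'}\le h_G$, gives
$$\mathbb E\Big[Y+\sum_{t\le H}\beta(y_t)\Big]\ge P_j-\mathbb EP_{j-H}-CL. \tag{4}$$
When $\beta=0$ and $H=j=T$, we have $V_0=-h_G$ exactly, and the same argument gives $\rho(G)\le\rho(G')$.

It remains to show that $P_j$ is almost linear in $j$. Applying (4) with $G'=G$ and deterministic $H$ gives $P_{j+k}\le P_j+P_k+CL$. Also $P_j\le C(j+L)$, since $a_t\le2B$ and $\beta(y_t)-z_t\le a_t/2$.

For the reverse inequality, use the $j$-period policy, wait $W$ periods until empty, and then use the $(k-W)^+$-period policy. This gives
$$P_{j+k}\ge P_j+\mathbb EP_{(k-W)^+}\ge P_j+P_k-C\,\mathbb E(W+L)\ge P_j+P_k-CL.$$

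Put $e_j=P_j-jP_T/T$ and $M=\max_j|e_j|$. For $j\le T/2$ we get $2|e_j|\le M+CL$. For $j>T/2$ we get $|e_j|\le|e_{T-j}|+CL$, since $e_T=0$. Thus $M\lesssim L$, and (4) with $j=T$ finishes the proof. ∎

Let $\mu=\mathbb E_FD$ and $\rho^*=b\mu-\mathrm{OPT}/T$. Clearly $0\le\rho^*\le r\mu$.

**Lemma 3.** $\rho^*\le\rho(F)+CL\iota/T$.

*Proof.* Take a policy attaining OPT. Reducing a positive order as in Lemma 1 gives $\mathbb E_t\min(\tau_s,T-s+1)\le b$. So the position bound in (2) holds almost surely up to period $T-L-2B$.

Cancel all orders placed in the last $H=\lceil CL\iota\rceil$ periods. (If $H\ge T$, the lemma is trivial.) This increases the cost by at most $bH$. Stock now remains after period $T$ with probability at most $T^{-2}$. In that case its expected further holding cost is $O(L^2)$. By (1), $T\rho^*-bH\le T\rho(F)+C$. ∎

## 4. Two estimates that do not involve the lead time

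Let $\omega(z,p)$ be the expected number of consecutive periods, starting with the current one, that begin with positive stock if nothing more is ordered. It is nondecreasing in $z$ and $p$, and $\omega(0,p)=0$.

**Lemma 4.** For every $j\le T$, every $p$ and almost every $z>0$,
$$0\le-\partial_zV_j(z,p)\le2\omega(z,p)+C\iota .$$

*Proof.* Call the current period 1. Take the optimal orders from $(z,p)$, viewed as functions of the demands, and let $\eta$ be smaller than every positive order among them.

Start instead from $z+\eta$. For each $k\ge0$, reduce by $\eta$ the first-placed new order that arrives in $[2^k,2^{k+1})$, breaking ties by supplier index. This rule is nonanticipating. It alters $O(\iota)$ orders, each at a cost of at most $(b+\frac12)\eta$ in margin and bonus.

Let $z'_t$ be the new stock. Since $\beta(z+a)-z$ is nonincreasing and 1-Lipschitz in $z$, the remaining loss is at most $\sum_t(z'_t-z_t)^+$. Each term is at most $\eta$, and once a term vanishes all later terms vanish.

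Let $\kappa$ be the count whose mean defines $\omega(z+\eta,p)$. If no new order arrives by period $\kappa$, then $z'_{\kappa+1}=0$. Otherwise a reduced order arrives before period $2\kappa$ and removes the excess. In both cases at most $2\kappa$ terms are positive. Therefore
$$V_j(z+\eta,p)\ge V_j(z,p)-\eta\,[2\omega(z+\eta,p)+C\iota].$$
Let $\eta\downarrow0$ at a point where $V_j$ is differentiable and $\omega$ is continuous. ∎

**Lemma 5.** Run the optimal $T$-period policy for $(G,\beta)$ from the empty state, with demand law $G$.

(a) $\sum_t\mathbb E\tau_t\lesssim\iota T$.

(b) If $G$ has variance $v_G\ge\varepsilon_*/4$, then $\max_t\tau_t\lesssim\iota^3/v_G$ outside a negligible event.

*Proof of (a).* Let $J=2B\lceil C\iota\rceil$. Outside a negligible event, every $J$ consecutive periods among the first $T^6$ have total demand at least $\bar a$.

Suppose $\tau_t>0$. Let $u\le t$ be the last period with $z_u=0$, and put $j=\lfloor(t-u)/J\rfloor$. Arrivals in $[u,t]$ exceed $j\bar a$, so at least $j+1$ of these periods have an arrival. Assign $t$ to the $(j+1)$-st such period $s$. Then $\tau_t\le\tau_s$, and each $s$ is assigned at most $J$ periods. Hence
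$$\sum_t\tau_t\le J\sum_{s\le2T}\tau_s\mathbf 1\{a_s>0\}.$$
Each summand on the right has mean at most $B$, by Lemma 1 applied to the first order placed for period $s$.

*Proof of (b).* Set
$$\ell=\lceil C\iota^2/v_G\rceil,\qquad S=\sqrt{\ell v_G},\qquad A=2B^2(1+\log\ell),\qquad \zeta=1/(10S).$$
Choose $C$ so that $S/A$ exceeds a large absolute constant.

Fix a block $I$ of $\ell$ consecutive periods ending at $e$. Let $D_I$ be its total demand and $U=\sum_{t\in I}(a_t-D_t)$. Let $\chi$ indicate that $I$ contains no stockout. We claim that, given the history before $I$,
$$\mathbb E[\chi e^{\zeta U}]\le3/4. \tag{5}$$

*Step 1: the upper tail of $U$.* Consider an auxiliary system that is empty at the start of $I$ and receives a vector $a$ of arrivals during $I$. Let $Z(a)$ be its stock after period $e$. Track the conditional expectation of $Z(a)$ from period 1 onward, where $a$ includes only the orders placed so far. It starts at 0 and ends at a value at least $U^+$.

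The function $Z$ is convex in $a_s$. Its left derivative indicates that the auxiliary system has no stockout in $[s,e]$. The real system has at least as much stock. By Lemma 1, an order of size $q$ for period $s$ therefore raises the tracked quantity by at most $qB/(e-s+1)$. Since $a_s\le2B$, these increases total at most $A$ on every path.

Demands before $I$ do not change the tracked quantity. Each demand in $I$ changes it by a martingale difference that is 1-Lipschitz in that demand. This difference is bounded by 1 and has variance at most $v_G$. Using $e^x\le1+x+x^2$ for $|x|\le1$, we get
$$\mathbb Ee^{\zeta U^+}\le\exp(\zeta A+\zeta^2S^2)\le9/8. \tag{6}$$
Let $a^-$ be the total that arrives in $I$ from orders placed before $I$. The tracked quantity is at most $A$ at the start of $I$, so also
$$\mathbb E(a^--D_I)^+\le A. \tag{7}$$

*Step 2: advance orders leave slack.* Let $\Phi$ be the standard normal distribution function. The Berry–Esseen error for $D_I$ is at most $1/S$, so
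$$\Pr(D_I\le\mathbb ED_I-14S)\ge\Phi(-14)/2 .$$
As $S/A$ is large, (7) forces $a^-\le\mathbb ED_I-13S$. By Chebyshev's inequality, $a^--D_I\le-11S$ with probability at least $3/4$.

*Step 3: later orders bring stockouts.* Let $\mathcal E$ be the event that some order placed during $I$ arrives by period $e-2B+1$. Lemma 1, applied to the first such order, gives $\Pr(\mathcal E,\chi=0)\ge\Pr(\mathcal E)/2$.

Off $\mathcal E$, orders placed during $I$ add at most $4B^2\le S$ to $U$. So Step 2 gives $\Pr(\mathcal E^c,\,U\le-10S)\ge3/4-\Pr(\mathcal E)$.

The variable $e^{\zeta U^+}-\chi e^{\zeta U}$ is nonnegative. It is at least 1 when $\chi=0$, and at least $1/2$ when $U\le-10S$. Its mean is thus at least $3/8$. With (6), this proves (5).

Finally, suppose some $\tau_t\ge j\ell$. Then there is a period $u\le2T$ with $z_u=0$ that starts $j$ consecutive blocks without a stockout. The product of $\chi e^{\zeta U}$ over these blocks is at least 1. By (5), this has probability at most $2T(3/4)^j$. Take $j=\lceil C\iota\rceil$. ∎

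## 5. The algorithm

Set $n=\lceil C_0\iota^6\sqrt T\rceil$, where $C_0=C_0(b)$ is fixed in the proof of Lemma 7.

The algorithm works in *phases*, each of which starts and ends with an empty system. Ordering stops at period $T$, and in the analysis the last phase drains during the imagined later periods. With $\rho^\circ=\min(\rho^*,\rho(F))\in[0,r\mu]$, define
$$\text{loss of a phase}=\rho^\circ\cdot\text{length}-\text{profit}.$$
By (1) and Lemma 3,
$$\text{Regret}\le\mathbb E[\text{total loss}]+b\,\mathbb EX+CL\iota. \tag{8}$$

### The pessimistic model

Let $N(x)$ count the past periods with $y_t>x$. For a grid point $x$, these periods reveal i.i.d. Bernoulli variables with mean $F(x)$. Let $F^+(x)$ be the largest $p\in[0,1]$ within $C(\sqrt{p(1-p)\iota/N(x)}+\iota/N(x))$ of their average. Set $F^+(x)=1$ if there are no data.

For grid points $x\in(0,1)$, let $G(x)$ be the minimum of $F^+(x')$ over grid points $x'\in[x,1)$ and over all times so far. This defines a model $G$ that increases in the order $\preceq$ over time.

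By Bernstein's inequality and a union bound, the following holds outside a negligible event, at all times and for all $x\in[0,1)$:
$$0\le G(x)-F(x)\lesssim\sqrt{\frac{F(x)(1-F(x))\,\iota}{N(x)}}+\frac{\iota}{N(x)}. \tag{9}$$

### Warm-up

Let $v$ be the variance of $F$. For the analysis, define
$$\sigma^2=v+\varepsilon_*,\qquad d(x)=\sigma+|x-\mu|,\qquad w(x)=1+\frac{\sqrt{F(x)(1-F(x))}}{\sigma}.$$

**Lemma 6.** There is a warm-up procedure with the following properties. It may quit and never order again, which contributes $O(\iota\sqrt T)$ to the regret. Otherwise its phases contribute $O(\iota^2(L+n))$ to (8). If it is completed, then outside a negligible event
$$N(x)\ge\max\Big\{n,\frac{n}{8d(x)}\Big\}\qquad(0\le x<1). \tag{10}$$

The proof is in Section 7. All integrals below are over $[0,1)$ unless indicated.

We have $\int F(1-F)\le\mathbb E|D-\mu|\le\sigma$ and $\int F(1-F)|x-\mu|\le v/2$. Hence $\int w^2d\lesssim1$. Also $\int 1/d\lesssim\iota$. Cauchy–Schwarz and (10) give
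$$\int w\lesssim\sqrt\iota,\qquad \int\frac{w^2}{N}\lesssim\frac1n. \tag{11}$$

### Main stages

Define the bonuses
$$\beta_{x,\gamma}(y)=\min\{(y-x)^+/2,\ \gamma\}.$$
For $\varepsilon=1,\frac12,\frac14,\dots$, while $\varepsilon>\varepsilon_*$, freeze the current model $G$. Then, for each $\gamma\in\{1,\frac12,\dots,\varepsilon\}$:

1. Call a level $x\in\{0,\delta,\dots,1\}$ *active* if $\rho(G,\beta_{x,\gamma})\ge\rho(G)+\varepsilon$.
2. If no level is active, set $x_\gamma=0$ and skip step 3. Otherwise let $x_\gamma$ be the **largest active level**.
3. Make a run of $(G,\beta_{x_\gamma,\gamma})$, stopped once it has had $\lceil n/\gamma\rceil$ periods with $y_t>x_\gamma$.

After the last stage, update $G$ and make a run of $(G,0)$ to the end of the horizon.

## 6. Proof of Theorem 1

Consider any $T$-period planning policy, started empty under a model $G'$. Define its *gap* and its *visit frequencies* by
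$$g=\rho(G')-\frac{\mathbb E[\text{profit}]}T\ge0,\qquad m(x)=\frac1T\,\mathbb E\,\#\{t\ge1:y_t>x\}.$$

Call the current data $(G,N)$ *$\varepsilon$-adequate* if there is a function $\nu>0$ on $[0,1)$ with two properties.

- **(A1)** We have $\nu\le16N/n$ outside a set $\mathcal Z$ with $\int_{\mathcal Z}\nu\le48\log_2T$.
- **(A2)** For every model $G'$ with $G\preceq G'\preceq F$, every policy and every $x$, we have $\min\{1,m(x)\}\le(g+\varepsilon)\nu(x)$.

In Lemmas 7 and 8 we assume (9) and (10). After the warm-up the data are 1-adequate, with $\nu\equiv1$.

**Lemma 7.** Suppose the data are $\varepsilon$-adequate, with $\varepsilon\ge\varepsilon_*/2$. Then for every bonus $\beta$ and every model $G'$ with $G\preceq G'\preceq F$,
$$\rho(G',\beta/2)\le\rho(G,\beta)+\varepsilon .$$
In particular, $\rho(F)\le\rho(G)+\varepsilon$.

*Proof.* The hidden constants in this proof do not depend on $C_0$. For $\alpha\in[0,1]$, let
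$$G_\alpha=(1-\alpha^2)G'+\alpha^2G,\qquad f(\alpha)=\rho\big(G_\alpha,\tfrac{1+\alpha}2\beta\big).$$
Each policy's expected payoff is a polynomial in $\alpha$, and these polynomials are uniformly Lipschitz. So $f$ is Lipschitz. It suffices to prove $f'\ge-\varepsilon$ at every interior point of differentiability.

Fix such an $\alpha$, and take the optimal policy for $(G_\alpha,\frac{1+\alpha}2\beta)$. All expectations, and $V,\omega,g,m$, now refer to this problem and policy. Put $\bar\beta=T^{-1}\mathbb E\sum_t\beta(y_t)$. Since $f(\alpha)\ge\rho(G_\alpha)$, we have $g\le\bar\beta$.

*Step 1: differentiate.* This policy's expected payoff, divided by $T$, touches $f$ from below at $\alpha$. So the two derivatives agree. Let $p_{t+1}$ be the pipeline after period $t$, and define
$$\lambda_t(x)=\omega\big((y_t-x)^+,p_{t+1}\big),\qquad \Delta=G-F\ge G-G'\ge0 .$$
Differentiate the law of each demand in turn. The term for $D_t$ integrates $V_{(T-t)^+}((y_t-x)^+,p_{t+1})$ against the signed measure $2\alpha\,d(G-G')(x)$ on $[0,1]$. Integration by parts and Lemma 4 give $f'(\alpha)\ge\bar\beta/2-E$, where
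$$E=\frac{2\alpha}T\sum_t\mathbb E\int\mathbf 1\{y_t>x\}\,\big(2\lambda_t(x)+C\iota\big)\,\Delta(x)\,dx. \tag{12}$$
We will show that $E\le(g+\varepsilon)/2$. Since $g\le\bar\beta$, this gives $f'\ge-\varepsilon/2$.

*Step 2: total variance.* Write $\lambda_t=\lambda_t(D_t)$ and $\bar\lambda_t=\mathbb E_t\lambda_t$, and let $s_t^2$ be the corresponding conditional variance. New orders can only postpone a stockout, so
$$\lambda_t\le\mathbb E_{t+1}\tau_t,\qquad \lambda_t\le1+\bar\lambda_{t+1}.$$
The second inequality gives $\bar\lambda_{t+1}^2\ge\lambda_t^2-2\lambda_t$. With Lemma 5(a),
$$\sum_t\mathbb Es_t^2\le\sum_t\mathbb E[\lambda_t^2-\bar\lambda_{t+1}^2]\le2\sum_t\mathbb E\lambda_t\lesssim\iota T. \tag{13}$$

The function $\lambda_t(\cdot)$ is nonincreasing. So $\lambda_t\ge\lambda_t(x)$ with conditional probability at least $G_\alpha(x)\ge\alpha^2G(x)$. By Chebyshev's inequality,
$$\lambda_t(x)\le\bar\lambda_t+\frac{s_t}{\alpha\sqrt{G(x)}}.$$
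Points with $G(x)=0$ have $\Delta(x)=0$ and can be omitted. Put $u(x)=T^{-1}\sum_t\mathbb E[\bar\lambda_t\mathbf 1\{y_t>x\}]$. Then (12), (13) and Cauchy–Schwarz give
$$E\lesssim\int u\,\Delta+\iota\int m\,\Delta+\int\sqrt{\iota m}\,\frac{\Delta}{\sqrt G}. \tag{14}$$

*Step 3: use the data.* From (9) and $N\ge n$,
$$\Delta\lesssim\sigma w\sqrt{\iota/N},\qquad \Delta\le\Delta/\sqrt G\lesssim\sqrt{\iota/N}. \tag{15}$$
For the last inequality, use (9) when $G\ge\iota/N$, and use $\Delta\le G$ otherwise.

By (2) we have $m\le C$, so (A2) gives $m\lesssim(g+\varepsilon)\nu$. By (A1), (11) and Cauchy–Schwarz on $\mathcal Z$,
$$\int w\sqrt{m/N}\lesssim\sqrt{g+\varepsilon}\left[\frac{\int w}{\sqrt n}+\Big(\int_{\mathcal Z}\nu\cdot\int\frac{w^2}N\Big)^{1/2}\right]\lesssim\sqrt{\frac{\iota(g+\varepsilon)}n}. \tag{16}$$
Since $m\lesssim\sqrt m$ and $w\ge1$, the last two terms of (14) are $O(\iota^2\sqrt{(g+\varepsilon)/n})$.

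*Step 4: the term $\int u\Delta$.* Lemma 5(a) gives $u\lesssim\iota$.

If $v<\varepsilon_*$, then $\sigma^2\le4\varepsilon$. In this case (15) and (11) give $\int u\Delta\lesssim\iota^2\sqrt{\varepsilon/n}$.

Now suppose $v\ge\varepsilon_*$. By (9), $G_\alpha\ge F$ and $1-G_\alpha\ge(1-F)/2-C\iota/n$. Therefore
$$\operatorname{Var}(G_\alpha)=2\iint_{x<x'}G_\alpha(x)\,(1-G_\alpha(x'))\,dx\,dx'\ge\frac v2-\frac{C\iota}n\ge\frac v4\ge\frac{\sigma^2}8 .$$
We have $u(x)\le T^{-1}\sum_t\mathbb E[\tau_t\mathbf 1\{y_t>x\}]$, so Lemma 5(b) gives $u\lesssim\iota^3m/\sigma^2+1/T$. Together with $u\lesssim\iota$, this yields
$$u\lesssim\iota^2\sqrt m/\sigma+1/T .$$
The factor $1/\sigma$ cancels the factor $\sigma$ in (15), and (16) applies.

In both cases,
$$E\lesssim\iota^3\sqrt{(g+\varepsilon)/n}+1/T .$$
Since $n\ge C_0\iota^6/(2\varepsilon)$, a large $C_0$ gives $E\le(g+\varepsilon)/2$ for large $T$. ∎

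**Lemma 8.** If the data are $\varepsilon$-adequate at the start of stage $\varepsilon$, they are $\varepsilon/2$-adequate when that stage is completed.

*Proof.* Let $G$ be the frozen model. The updated model is $\succeq G$, so it suffices to check (A2) for all $G'$ with $G\preceq G'\preceq F$. Fix such a $G'$ and any policy.

Suppose $x_\gamma+3\gamma<x<1$. The level $x'=x_\gamma+\delta$ is inactive, and $\beta=\beta_{x',\gamma}$ equals $\gamma$ above $x$. By Lemmas 7 and 2,
$$\rho(G')-g+\tfrac\gamma2m(x)\le\rho(G',\beta/2)\le\rho(G,\beta)+\varepsilon\le\rho(G)+2\varepsilon\le\rho(G')+2\varepsilon .$$
Thus $m(x)\le8(g+\varepsilon/2)/\gamma$.

Let $\gamma(x)$ be the largest $\gamma$ of this stage with $x>x_\gamma+3\gamma$. If there is none, set $\gamma(x)=\varepsilon/2$. Then $\nu(x)=8/\gamma(x)$ satisfies (A2) with $\varepsilon/2$.

It remains to check (A1). If $\gamma(x)=1$, then $\nu(x)\le16N(x)/n$ because $N\ge n$. Otherwise put $\gamma=2\gamma(x)$, so that $x\le x_\gamma+3\gamma$ and $\nu(x)=16/\gamma$. There are two cases.

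- If $x<x_\gamma$, the run at level $x_\gamma$ gave $N(x)\ge n/\gamma$. So $\nu(x)\le16N(x)/n$.
- If $x\in[x_\gamma,x_\gamma+3\gamma]$, put $x$ in $\mathcal Z$.

Each $\gamma$ contributes at most 48 to $\int_{\mathcal Z}\nu$, and there are at most $\log_2T$ values of $\gamma$. ∎

**Completing the proof.** Condition on the history at the start of a run. Outside a negligible event, (9) and (10) have held so far. Lemmas 7 and 8 then give $\rho^\circ\le\rho(G)+\varepsilon$.

For a run at an active level, $\rho(G,\beta)\ge\rho(G)+\varepsilon\ge\rho^\circ$. The bonus collected before stopping is at most $\gamma\lceil n/\gamma\rceil\le n+1$. By Lemma 2, the expected loss is $O(n+L)$. This holds however long the run lasts, including when the horizon ends first. There are $O(\iota^2)$ such runs.

For the final run, the data are $\varepsilon$-adequate for some $\varepsilon\in(\varepsilon_*/2,\varepsilon_*]$. Its expected loss is at most $\varepsilon_*T+CL$.

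If the horizon ends during a run, then $X\lesssim L$ by (2). Now (8) and Lemma 6 give
$$\text{Regret}\lesssim\iota^2(L+n)\lesssim L\log^2T+\sqrt T\log^8T. \qquad∎$$

## 7. The warm-up: proof of Lemma 6

All orders here go to the cheapest supplier, whose margin is $r$. Let $J=\lceil C\iota\rceil$ and $\theta=\theta_F$.

**Testing for tiny demand.** Order $\varepsilon_*$ in each of $J$ periods. Each arrival period reveals whether $D_t\ge\varepsilon_*$. Let $p_0=1/(b+1)$, and quit if the observed frequency is below $p_0/2$. Outside a negligible event, quitting implies $\Pr(D\ge\varepsilon_*)\le p_0$, and continuing implies $\Pr(D\ge\varepsilon_*)\ge p_0/4$.

In the first case, $b\,\mathbb E\min(y,D)-\mathbb E(y-D)^+$ is nonincreasing for $y\ge\varepsilon_*$. So it is at most $b\varepsilon_*$ for all $y$, and $\rho^*\le b\varepsilon_*$. Quitting then contributes at most $bT\varepsilon_*+(T+b)J\varepsilon_*\lesssim\iota\sqrt T$.

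In the second case, subadditivity gives
$$\theta(x)\lesssim x\sqrt T\qquad(x\ge\varepsilon_*). \tag{17}$$
Wait until the system is empty. This phase has expected loss $O(L+\iota)$.

**Lumps at a level $x\in[\varepsilon_*,2]$.** This procedure collects $\lceil n/x\rceil$ periods with $y_t>x$.

First repeat the following $J$ times: order $2x$ and wait until it is sold. Let $K$ be the total number of periods these lumps spent on the shelf. Then order $2x$ every $K$ periods until the required count is reached, and drain.

Let $t_x$ be the number of demands needed to reach $x$, and let $R(k)=\Pr(t_{2x}>k)$. We have $R(k+k')\le R(k)R(k')$ and, by symmetry, $\mathbb ER(t_{2x})\le1/2$. Hence $\mathbb ER(K)\le2^{-J}$. Outside a negligible event, $R(K)\le T^{-21}$ and every lump is sold before the next arrives. The stock then stays at most $2x$, and the position is $O(L)$.

Put $k=\min(K,\lceil n/x\rceil)$. Given $K$, the cycles supply at least i.i.d. copies of $\min(t_x,k)$ periods with $y_t>x$. The bound on $R(K)$, together with (17) and Markov's inequality, gives $\Pr(t_x>k)\le1/2$. Since $\mathbb E(t_x-k)^+\le\Pr(t_x>k)\,\theta(x)$, we get $\mathbb E\min(t_x,k)\ge\theta(x)/2$.

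By Wald's identity, the expected number of cycles given $K$ is at most $4\lceil n/x\rceil/\theta(x)$. Also $\mathbb EK\le2J\theta(x)$. So the expected length of the procedure is $O(\iota(L+n/x))$. The loss per period is at most $r\mu+2x$. Whenever $\mu\le4x$, the expected loss is therefore $O(\iota(L+n))$.

**Estimating the scale.** Use lumps at level 1 to obtain $n$ uncensored i.i.d. demands. Let $\hat\mu$ be their mean, and let $\hat v$ be the average of $(D-D')^2/2$ over disjoint pairs. By Bernstein's inequality, outside a negligible event,
$$|\hat\mu-\mu|\le\sigma/2,\qquad |\hat v-v|\le\sigma^2/2 .$$
Thus $\hat\sigma=\sqrt{2(\hat v+\varepsilon_*)}$ lies in $[\sigma,2\sigma]$.

**Sampling near the mean.** For each $s=2^j\hat\sigma\le1$ with $j\ge0$, we collect at least $n/(4s)$ periods with $y_t\ge\hat\mu+s$.

If $\hat\mu<3s$, use lumps at level $x=\hat\mu+s$. Here $\mu\le x\le4s$, so the expected loss is $O(\iota(L+n))$.

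Otherwise, order $\hat\mu+s$ and $\hat\mu-3s$ alternately for $\lceil n/s\rceil$ pairs of periods, and drain. The margin falls short of $r\mu$ by at most $2bs$ per period on average. The stock satisfies $z_t\le2s+W_t$, where
$$W_1=0,\qquad W_{t+1}=(W_t+\xi_t)^+,\qquad \xi_t=\hat\mu-s-D_t .$$
Here $\mathbb E\xi_t\le-s/2$ and $\operatorname{Var}\xi_t=v\le s^2$. Kingman's inequality [7] gives $\mathbb EW_t\le\operatorname{Var}\xi/(2|\mathbb E\xi|)\le s$.

Also $\mathbb Ee^{\xi_t/2}\le e^{-s/4+v/4}\le1$, so the maximal inequality gives $\Pr(W_t>u)\le e^{-u/2}$. Thus the final stock $z$ has a bounded second moment. By (17), draining it loses at most $\mathbb E[(b+z)\theta(z)]\lesssim\sqrt T$. The whole phase has expected loss $O(L+n)$, and its expected position at any given time is $O(L)$.

There are $O(\iota)$ values of $s$, which gives the stated total.

To prove (10), fix $x<1$ and take the least $s=2^j\hat\sigma$ with $x<\hat\mu+s$. Then $s\le\max\{\hat\sigma,2(x-\hat\mu)\}\le2d(x)$. If $s\le1$, then $N(x)\ge n/(4s)\ge n/(8d(x))$. If $s>1$, then $d(x)>1/2$, and the bound $N(x)\ge n$ from the lumps at level 1 suffices. ∎

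## 8. Proof of Theorem 2

We use the original, unrounded problem with $h=1$. Constants may depend on the costs. Call $b\sum_tD_t-\text{cost}$ the *gain*.

**The lead-time term.** Compare $D\equiv0$ with $D\equiv1$. Nothing is on the shelf during the first $L_0$ periods. So the total $A$ that arrives in periods $L_0+1,\dots,2L_0$ has the same law in both cases.

If $D\equiv0$, the regret is at least $\mathbb EA$. If $D\equiv1$, the benchmark sells one unit in every period after $L_0$, at the best available margin and with no holding cost. The regret is then at least $(\min_ir_i)(L_0-\mathbb EA)$. One of these two bounds is $\Omega(L_0)$.

**The statistical term.** Let $D$ be Bernoulli with mean $p_\pm=(1\pm\eta)/(1+r)$, where $\eta=c_1/(\sqrt T\log T)$. Put $S=\sum_{t\le T}\min(y_t,1)$. For every $y\ge0$,
$$\mathbb E_\pm[r\min(y,D)-(y-D)^+]\le\pm\eta\min(y,1).$$
So every policy has expected gain at most $\pm\eta\,\mathbb E_\pm S$. Under $p_-$, never ordering gains 0, so the regret is at least $\eta\,\mathbb E_-S$.

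Under $p_+$, order one unit from the cheapest supplier every $k=\lceil C\log T\rceil$ periods, with the last arrival at least $k$ periods before the end. At least $T/(2k)$ units are ordered. Except with probability $T^{-4}$, each is sold within $k$ periods of arrival. An isolated unit has expected gain $r-(1-p_+)/p_+\ge\eta$. So the regret under $p_+$ is at least
$$\eta T/(2k)-O(1)-\eta\,\mathbb E_+S .$$

By Pinsker's inequality, the two demand sequences have total variation distance $O(\eta\sqrt T)$. For small $c_1$ this is at most $1/(4k)$, and so $\mathbb E_+S-\mathbb E_-S\le T/(4k)$. The two regrets therefore sum to at least
$$\eta T/(4k)-O(1)=\Omega(\sqrt T/\log^2T).$$
Taking the larger of the two lower bounds proves the theorem. ∎
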